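\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\epf}{\hfill\hbox{\rule{3pt}{6pt}}\medskip}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A valency-free inequality between the girth and the diameter of a distance-regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a connected regular graph with valency at least three, girth $g$ and $d+1$ distinct eigenvalues satisfies $g\le (2-\frac1{29})d+4$. If the eigenvalues have bounded degree over $\Q$, then $g\le d+O(\log d)$. For a distance-regular graph with valency at least three, diameter $D$ and head $h$ we obtain $D\le 58(D-h+1)$. This is a theorem of Feit--Higman type that holds for every intersection array. We apply it to the second largest eigenvalue.
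\end{abstract}

\section{Introduction}

Koolen, Park and Yu \cite{KPY} proved that the eigenvalues $k=\theta_0>\theta_1>\cdots>\theta_D$ of a distance-regular graph with diameter $D\ge2$ satisfy
$$(\theta_1+1)(\theta_D+1)\le -b_1,$$
and they expected more to be true for large $D$. (Notation is explained in Section 2.) They also proved a finiteness theorem for bounded $\theta_1$, which rests on the solution of the Bannai--Ito conjecture \cite{BDKM}. Both topics lead to the same obstacle: a graph with large diameter might look like a tree, or a tree of cliques, almost all the way out. The extent to which it does so is measured by the head $h$, or by the girth $g$. Trivially $h\le D-1$ and $g\le 2D+1$. It is an old open question whether $h$ is bounded by an absolute constant when $k\ge3$; see \cite{DKT} for background.

As far as we know, the bounds on $h$ that hold for all valencies and use only the length of the rest of the array are confined to special arrays with $h\ge D-2$. They concern generalized polygons (Feit and Higman \cite{FH}), Moore graphs (Bannai and Ito \cite{BI}, Damerell \cite{Dam}), graphs with $g\ge 2D$ and generalized Moore geometries (Damerell and Georgiacodis \cite{DG}, Fuglister \cite{Fug}; see also \cite{CGNX}), and bipartite graphs with $g\ge 2D-2$ (Cioab\u{a}, Koolen and Nozaki \cite{CKN}). For general arrays, Bang, Koolen and Moulton \cite{BKM} showed that for each \emph{fixed} $k\ge3$ there is an $\epsilon(k)>0$ such that only finitely many graphs have $D-h\le \epsilon(k)h$.

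Here we remove the dependence on the valency. We prove that every distance-regular graph with $k\ge3$ satisfies
$$D\le 58\,(D-h+1)\qquad\mbox{and}\qquad g\le \Bigl(2-\frac1{29}\Bigr)D+4$$
(Theorem \ref{drg}). In particular, for every $c$ the graphs with $g\ge 2D-c$ have bounded diameter, and the bound is linear in $c$. We do not obtain an absolute bound on $h$.

Distance-regularity is not needed for this. In Section 3 we show that $g\le(2-\frac1{29})d+4$ holds for every connected regular graph with valency at least three and $d+1$ distinct eigenvalues (Theorem \ref{main}). When the eigenvalues have bounded degree over $\Q$, we improve this to $g\le d+O(\log d)$ (Theorem \ref{bounded}).

In Section 4 we return to distance-regular graphs. There we also show that, under a mild condition, large diameter forces $\theta_1$ above $a_1+2\sqrt{b_1}$ (Theorem \ref{second}).

\section{Definitions and preliminaries}

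Graphs are finite, simple and connected, and our terminology is that of \cite{bcn}. For a graph $\Gamma$ on $v$ vertices we write $A$ for the adjacency matrix, $\theta_0>\theta_1>\cdots>\theta_d$ for its distinct eigenvalues, and $m_j$ for the multiplicity of $\theta_j$. We call $w_j=m_j/v$ the \emph{weight} of $\theta_j$. Algebraically conjugate eigenvalues have equal weights.

Let $s,t\ge1$. The graph $\Gamma$ has \emph{order $(s,t)$} if the neighbors of each vertex induce a disjoint union of $t+1$ cliques of size $s$. Then $\Gamma$ is regular with valency $k=s(t+1)$, and each edge lies in a unique maximal clique, called a \emph{line}. A walk is \emph{reduced} if no two consecutive edges lie on the same line. The \emph{geometric girth} is the least positive length of a closed reduced walk. A triangle-free graph with valency $k\ge2$ has order $(1,k-1)$, and its geometric girth is its girth.

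For a graph of order $(s,t)$ we put
$$a=s-1,\qquad b=st,\qquad \ell(u)=(1-u)(1+su),$$
and we define polynomials $F_i$ by $F_0=1$, $F_1=x$, $F_2=(x-a)x-k$ and $F_{i+1}=(x-a)F_i-bF_{i-1}$ for $i\ge2$. The following lemma is well known.

\begin{lemma}\label{moments}
Let $\Gamma$ have order $(s,t)$ and geometric girth $g$. Then the entries of $F_i(A)$ count the reduced walks of length $i$, and, as power series in $u$,
\begin{equation}\label{eq:moments}
\sum_{j=0}^d \frac{w_j\,\ell(u)}{1-(\theta_j-a)u+bu^2}=1+O(u^g).
\end{equation}
\end{lemma}
\pf Append an edge to a reduced walk of length $i\ge1$. If the new edge lies on the same line as the last one, then the two edges can be replaced by one edge or by none. In this way each reduced walk of length $i$ arises $a$ times, and each reduced walk of length $i-1$ arises $b$ times ($k$ times if $i=1$). This is the recurrence for the $F_i$, so the first claim follows. Hence $\sum_j w_jF_i(\theta_j)=0$ for $1\le i<g$. The recurrence also gives $\sum_i F_i(x)u^i=\ell(u)/(1-(x-a)u+bu^2)$, and (\ref{eq:moments}) follows.
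\epf

A graph with diameter $D$ is \emph{distance-regular} if, whenever vertices $p$ and $q$ are at distance $i$, the numbers $c_i$, $a_i$, $b_i$ of neighbors of $q$ at distance $i-1$, $i$, $i+1$ from $p$ depend only on $i$. We use the following standard facts.

\begin{lemma}[{\cite[Section 4.1]{bcn}}]\label{standard}
Let $\Gamma$ be distance-regular with valency $k$ and diameter $D\ge2$. Then:\\
(i) $k>b_1\ge\cdots\ge b_{D-1}$ and $1=c_1\le\cdots\le c_{D-1}\le b_1$;\\
(ii) $\Gamma$ has $D+1$ distinct eigenvalues, and they are the eigenvalues of the symmetric tridiagonal matrix with diagonal entries $a_0,\ldots,a_D$ and off-diagonal entries $\sqrt{b_ic_{i+1}}$ $(0\le i<D)$.
\end{lemma}

The \emph{head} $h$ is the number of indices $i$ with $1\le i\le D-1$ and $(c_i,a_i,b_i)=(1,a_1,b_1)$. By Lemma \ref{standard}(i) these indices are $1,\ldots,h$.

\begin{lemma}\label{head}
A distance-regular graph with head $h\ge2$ has order $(s,t)$, where $s=a_1+1$ and $st=b_1$, and its geometric girth is at least $2h+2$.
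\end{lemma}
\pf The first claim holds because $c_2=1$. Let $A_i$ be the distance-$i$ matrix. From $AA_i=b_{i-1}A_{i-1}+a_iA_i+c_{i+1}A_{i+1}$ we get $F_i(A)=A_i$ for $i\le h$ and $F_{h+1}(A)=c_{h+1}A_{h+1}$. So every reduced walk of length at most $h+1$ is a geodesic, and two vertices are joined by at most one reduced walk of length at most $h$. A closed reduced walk of length at most $2h+1$, cut at its middle, would violate one of these statements.
\epf

We also need an arithmetic analogue of the logarithmic derivative. For $f\in\Z[y]$ let $\bar f\in\F_3[y]$ be its reduction modulo $3$, and put
$$\delta f=\frac{f(y^3)-f(y)^3}{3}\in\Z[y].$$
This is a $p$-derivation in the sense of Joyal \cite{Joyal} and Buium \cite{Buium}, with $p=3$. Direct computation gives
\begin{equation}\label{eq:delta}
\begin{split}
\delta(f_1f_2)&=f_1^3\,\delta f_2+f_2^3\,\delta f_1+3\,\delta f_1\,\delta f_2,\\
\delta(f_1+f_2)&=\delta f_1+\delta f_2-f_1f_2(f_1+f_2).
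\end{split}
\end{equation}
If $\bar f\ne0$, we define $\LL(f)=\overline{\delta f}/\bar f^{\,3}\in\F_3(y)$. Then $\LL(-1)=0$, and (\ref{eq:delta}) gives $\LL(f_1f_2)=\LL(f_1)+\LL(f_2)$.

The \emph{height} $\hgt\phi$ of $\phi\in\F_3(y)$ is the larger of the degrees of its numerator and denominator in lowest terms. It satisfies $\hgt(\phi\pm\psi)\le\hgt\phi+\hgt\psi$. If $\phi\neq0$, then its order of vanishing $\ord\phi$ at $0$ is at most $\hgt\phi$.

\section{Two inequalities}

Throughout this section $\Gamma$ is a graph of order $(s,t)$ with geometric girth $g$ and $d+1$ distinct eigenvalues. We put
$$N=d+2,\qquad r=2N-g.$$
Our aim is to bound $d$ in terms of $r$. We first turn (\ref{eq:moments}) into a polynomial with a long gap.

Let $P(x)=\prod_j(x-\theta_j)$ and $Q(x)=P(x)\sum_j w_j/(x-\theta_j)$. Both have rational coefficients, and $Q(\theta_j)=w_jP'(\theta_j)$. In the ring $\Q[u,u^{-1}]$ put
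$$\xi=a+bu+u^{-1},\qquad u^*=(bu)^{-1},$$
and write $f^*$ for $f(u^*)$. The map $f\mapsto f^*$ is an involution that fixes $\xi$. Define
$$H=\ell\,Q(\xi)-uP(\xi),\qquad X=\ell^*H.$$

\begin{prop}\label{gap}
The exponents of $H$ lie in $[N-r+2,N]$, those of $X$ lie in $[N-r,N]$, and
\begin{equation}\label{eq:gap}
X-X^*=\frac{t+1}{t}\,(u^*-u)\,P(\xi).
\end{equation}
In particular $H\neq0$ and $r\ge2$.
\end{prop}
\pf As $1-(\theta-a)u+bu^2=u(\xi-\theta)$, equation (\ref{eq:moments}) says that $H=uP(\xi)\cdot O(u^g)$. The lowest exponent of $uP(\xi)$ is $-d$, so the exponents of $H$ are at least $g-d=N-r+2$. They are at most $d+2=N$ by the definition of $H$. The exponents of $\ell^*$ lie in $[-2,0]$, which gives the claim on $X$. Finally,
$$X-X^*=\ell^*H-\ell H^*=(u^*\ell-u\ell^*)P(\xi),$$
and $u^*\ell-u\ell^*=(u^*-u)(1+s/b)$ because $\ell=1+au-su^2$.
\epf

Next we express the weight as a function of low degree in the eigenvalue. For special arrays this is also the starting point of the classical proofs cited in the introduction. Let $\partial=u\,\frac{d}{du}$, and put
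$$U=X\,\partial(X^*)-X^*\,\partial X,\qquad V=k\,(u-u^*)^2HH^*.$$
For a weight $w$, let $P_w\in\Q[x]$ be the product of the factors $x-\theta_j$ with $w_j=w$.

\begin{prop}\label{pencil}
Both $U$ and $V$ are polynomials in $\xi$ of degree at most $r$ with rational coefficients. As such, $V-wU$ is divisible by $P_w(\xi)$ for every weight $w$.
\end{prop}
\pf By Proposition \ref{gap} the exponents of $U$ and $V$ lie in $[-r,r]$. Since $(\partial f)^*=-\partial(f^*)$, we have $U^*=U$ and $V^*=V$. This gives the first claim.

Now evaluate at a complex number $u$ with $\xi=\theta_j$, and write $\pi=P'(\theta_j)$. There $H=\ell w_j\pi$ and $H^*=\ell^*w_j\pi$, so $X=X^*=\ell\ell^*w_j\pi$. Differentiating (\ref{eq:gap}) and using $\partial\xi=b(u-u^*)$, we get $\partial(X^*)-\partial X=k(u-u^*)^2\pi$. Therefore
$$U=k(u-u^*)^2\ell\ell^*w_j\pi^2,\qquad V=k(u-u^*)^2\ell\ell^*w_j^2\pi^2,$$
and $V-w_jU$ vanishes at $\xi=\theta_j$.
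\epf

The next lemma is the only place where the ordinary polygons are excluded.

\begin{lemma}\label{independent}
If $st\ge2$ and $N>4r$, then $U$ and $V$ are linearly independent over $\Q$.
\end{lemma}
\pf We have $V\ne0$. Suppose that $U$ is a multiple of $V$, and let $f=X^*/X$. Then $\partial f/f=U/(XX^*)$ is a multiple of $(u-u^*)^2/(\ell\ell^*)$. This means that
$$\frac{f'}{f}=\mu\,\frac{(1-bu^2)^2}{u(1-u)(1+su)(1-bu)(1+tu)}$$
for some constant $\mu$. The residues of $f'/f$ are the orders of the zeros and poles of $f$. The residue at $0$ is $\mu$, so $|\mu|\ge2(N-r)$ by Proposition \ref{gap}. The residues at $1$ and at $-1/s$ are
$$\frac{\mu\,(st-1)}{(s+1)(t+1)}\qquad\mbox{and}\qquad\frac{\mu\,(t-s)}{(s+1)(t+1)}.$$
Their absolute values add up to $|\mu|(n-1)/(n+1)$, where $n=\max\{s,t\}\ge2$, and this is at least $|\mu|/3$. But $f$ is a power of $u$ times a quotient of two polynomials of degree at most $r$, so the sum is at most $2r$. Hence $N-r\le3r$, a contradiction.
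\epf

The next lemma plays two properties of a polynomial against each other. If all factors come from a few polynomials of low degree modulo $3$, then $\LL$ has small height. If there is a long gap, then $\LL$ has large height.

\begin{lemma}\label{heights}
(i) Let $0\ne W\in\F_3[y]$. Suppose that each of $f_1,\ldots,f_n\in\Z[y]$ divides, in $\Z[y]$, some polynomial of degree at most $j$ with reduction $\pm W$. Then $\hgt\LL(f_1\cdots f_n)\le3j$.\\
(ii) Let $\Psi=B+y^mC$, where $B,C\in\Z[y]$ have nonzero reductions. Let $\rho\geq1$, and suppose that $\deg B\le \rho$, $m\ge3\rho$ and $\deg\Psi+2\rho<3m$. Then $\hgt\LL(\Psi)\ge m-4\rho$.
\end{lemma}
\pf (i): Choose $e_i\in\Z[y]$ such that $e_if_i$ has degree at most $j$ and reduction $\pm W$. Then $\LL(f_i)=\pm\overline{e_i^3\,\delta f_i}/W^3$, and both $e_i^3\,\delta f_i$ and $W^3$ have degree at most $3j$. Now add these fractions.

(ii): Put $E=y^mC$. By (\ref{eq:delta}) and $\bar\Psi^3=\bar B^3+\bar E^3$,
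$$\LL(\Psi)-\LL(B)=\frac{-\bar B^4\bar E\,\bar\Psi+\bar B^3\,\overline{\delta E}-\bar E^3\,\overline{\delta B}}{\bar B^3\,\bar\Psi^3}.$$
Let $\beta=\ord\bar B$ and $\varepsilon=\ord\bar E$. Then $\beta\le \rho$, $m\le\varepsilon\le\deg\Psi$ and $\ord\bar\Psi=\beta$. The first term of the numerator has order $5\beta+\varepsilon$. The second has order at least $3\beta+3m$, because $\delta E=y^{3m}\delta C$. The third has order at least $3\varepsilon$. By our assumptions, both of these numbers exceed $5\beta+\varepsilon$. So $\LL(\Psi)-\LL(B)$ is nonzero and has order $\varepsilon-\beta\ge m-\rho$. Since $\hgt\LL(B)\le3\rho$ by (i), the claim follows.
\epf

We can now prove our main inequality.

\begin{theorem}\label{main}
Let $\Gamma$ be a graph of order $(s,t)\neq(1,1)$ with geometric girth $g$ and $d+1$ distinct eigenvalues. Then
$$d\le29\,(2d+4-g),\qquad\mbox{that is,}\qquad g\le\Bigl(2-\frac1{29}\Bigr)d+4.$$
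In particular, this holds for the girth of every connected regular graph with valency at least three.
\end{theorem}
\pf The last statement is trivial for girth three, and otherwise it is the case $s=1$. We have to show that $d\le29r$, and we may assume that $N>4r$.

Let $\nu_3$ be the $3$-adic valuation on $\Q$. For $f=\sum f_iu^i\in\Q[u,u^{-1}]$ put
$$\nu(f)=\min_i\Bigl(\nu_3(f_i)-\frac i2\,\nu_3(b)\Bigr).$$
This is the Gauss valuation for the variable $z=\sqrt b\,u$. So it is additive on products, and it is invariant under $u\mapsto-u$ and under $*$, which is the map $z\mapsto z^{-1}$. Put $y=bu^2$ and
$$\Nm f=f(u)f(-u)\in\Q[y,y^{-1}].$$
The map $\Nm$ is multiplicative, and $\nu(\Nm f)=2\nu(f)$. On $\Q[y,y^{-1}]$ the value of $\nu$ is the least $3$-adic valuation of a coefficient.

For $0\ne f\in\Q[y]$, let $[f]\in\Z[y]$ be a rational multiple of $f$ with coprime coefficients. It is unique up to sign. We estimate the height of $\LL(\Psi)$ from both sides, where
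$$\Psi=[\,y^N\Nm(X-X^*)\,].$$

\emph{The lower bound.} We have
$$\Nm(X-X^*)=\Nm X^*-\bigl(X(u)X^*(-u)+X(-u)X^*(u)\bigr)+\Nm X.$$
After multiplication by $y^N$, the exponents of $y$ in the three terms lie in the disjoint intervals
$$[0,r],\qquad [N-r/2,\,N+r/2],\qquad[2N-r,\,2N].$$
The outer terms both have valuation $2\nu(X)$, and the middle term has valuation at least $2\nu(X)$. Hence $\Psi=B+y^mC$ with $m=\lceil N-r/2\rceil$, $\deg B\le r$, $\bar B\ne0$ and $\bar C\ne0$. As $N>4r$, Lemma \ref{heights}(ii) applies with $\rho=r$ and gives
\begin{equation}\label{eq:lower}
\hgt\LL(\Psi)\ge N-\tfrac92\,r.
\end{equation}

\emph{The upper bound.} We have $y\Nm(u^*-u)=-(1-y)^2/b$. So (\ref{eq:gap}) and Gauss's lemma give
$$\Psi=\pm(1-y)^2\prod_w\Psi_w,\qquad\mbox{where}\quad\Psi_w=[\,y^{\deg P_w}\Nm P_w(\xi)\,].$$
By Lemma \ref{independent}, $V-wU\ne0$ for every weight $w$. By Proposition \ref{pencil},
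$$W_w=[\,y^r\Nm(V-wU)\,]$$
is a polynomial of degree at most $2r$, and it is divisible by $\Psi_w$ in $\Z[y]$.

We claim that the reductions $\bar W_w$ take at most four values up to sign. The weights are rational, so all the polynomials $V-wU$ lie in the plane $\Q U+\Q V$. The elements $f$ of this plane with $\nu(f)\ge0$ form a free module $\Lambda$ of rank two over the localization $\Z_{(3)}$. Each $V-wU$ has a rational multiple in $\Lambda\setminus3\Lambda$, and this set splits into four classes modulo $3\Lambda$ and sign. If $f_1$ and $f_2$ lie in the same class, then $\nu(f_1)<1$ and $\nu(f_2\pm f_1)\ge1$ for one choice of sign. Hence
$$\nu(\Nm f_2-\Nm f_1)\ge\nu(f_1)+1>\nu(\Nm f_1).$$
So $[y^r\Nm f_1]$ and $[y^r\Nm f_2]$ have the same reduction up to sign. This proves the claim.

Now apply Lemma \ref{heights}(i) with $j=2r$ to each of the at most four groups of factors $\Psi_w$, and with $j=1$ to the two factors $1-y$. We obtain
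\begin{equation}\label{eq:upper}
\hgt\LL(\Psi)\le24r+3.
\end{equation}

Together, (\ref{eq:lower}) and (\ref{eq:upper}) give $d=N-2\le\frac{57}2r+1$. As $r\ge2$, this is at most $29r$.
\epf

\noindent{\bf Remark.} The idea of reducing the characteristic polynomial modulo small primes was used by Fuglister \cite{Fug}, and later in \cite{CKN}. Lenstra \cite{Len} showed by $p$-adic methods that a polynomial with few terms has boundedly many roots of bounded degree, whatever its coefficients are. His theorem, combined with Propositions \ref{gap} and \ref{pencil} and Lemma \ref{independent}, bounds $d$ by an exponential function of $r$. It is Lemma \ref{heights} that makes the bound linear. We have not tried to optimize the constant $29$.
\medskip

If the eigenvalues have small degree, then the trivial bound $g\le2d+1$ can essentially be halved. The proof is again in the spirit of \cite{Len}.

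\begin{theorem}\label{bounded}
Let $\Gamma$ be a graph of order $(s,t)$ with geometric girth $g$ and $d+1$ distinct eigenvalues, each of degree at most $e$ over $\Q$. Then
$$g\le d+2+2^{4e+2}\,e\,\log_2(4d+8).$$
\end{theorem}
\pf Put $n=4e$, $J=\lfloor\log_2(4N)\rfloor$ and $M=2^{n+1}nJ$. Note that $2^J>2N$. Since $g-r=2(g-N)$, it suffices to show that $g-r\le M$. Suppose that $g-r>M$.

We use the variable $z=\sqrt b\,u$, for which $\partial=z\frac{d}{dz}$. By Proposition \ref{gap}, $z^NX$ is a polynomial in $z$ of degree at most $2N$ that is divisible by $z^g$, and $z^NX^*$ is a polynomial of degree at most $r$. They have the same coefficients in opposite order. By (\ref{eq:gap}), each root of their difference is $\pm1$ or satisfies $a+\sqrt b\,(z+z^{-1})=\theta_j$ for some $j$. So each of these roots has degree at most $n$ over $\Q$.

Take a finite extension of $\Q_2$ that contains $\sqrt b$ and splits these three polynomials. Let $\mathcal O$ be its ring of integers, and let $\omega$ be its valuation, with $\omega(2)=1$. Call a polynomial over $\mathcal O$ \emph{primitive} if its reduction modulo the maximal ideal is nonzero. For a suitable constant $c$, the polynomials $S=cz^NX$ and $T=cz^NX^*$ are both primitive. So is $S-T$, because $g>r$. A primitive polynomial that splits is a unit of $\mathcal O$ times a product of factors $z-\zeta$ with $\omega(\zeta)\ge0$ and factors $1-\eta z$ with $\omega(\eta)>0$.

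Let $\mathcal R=\mathcal O/2^J\mathcal O$. Its maximal ideal is nilpotent, so every primitive polynomial $f$ is a unit in the ring $\mathcal R((z))$ of formal Laurent series. There we put $\lambda(f)=\partial f/f$, so that $\lambda(f_1f_2)=\lambda(f_1)+\lambda(f_2)$. Let
$$W=\Bigl(z\prod_{i=1}^{n}\bigl(z^{2^i-1}-1\bigr)\Bigr)^{nJ},$$
which has degree at most $M-nJ$.

Consider the linear factors of $S-T$. Each root generates an extension of $\Q_2$ whose residue degree and ramification index are at most $n$. For a factor $z-\zeta$ this gives $\omega(W(\zeta))\ge J$. Then $z-\zeta$ divides $W$ in $\mathcal R[z]$, and $W\lambda(z-\zeta)$ is a polynomial of degree at most $\deg W$. For a factor $1-\eta z$ it gives $\omega(\eta)\ge1/n$. Then $\lambda(1-\eta z)=-\sum_{i\ge1}\eta^iz^i$ is a polynomial over $\mathcal R$ of degree less than $nJ$. Hence $R=W\lambda(S-T)$ is a polynomial of degree at most $M$, and
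$$W\,\partial S-RS=W\,\partial T-RT\qquad\mbox{in }\mathcal R[z].$$
The left side is divisible by $z^g$, and the right side has degree at most $M+r<g$. So both sides vanish, and $\lambda(S)=\lambda(T)$.

For a primitive polynomial $f$ that splits, the constant term of $\lambda(f)$ is the order at $0$ of the reduction of $f$. Indeed, a factor $z-\zeta$ with $\omega(\zeta)>0$ contributes the finite sum $\sum_{i\ge0}\zeta^iz^{-i}$, and every other factor contributes an element of $z\mathcal R[[z]]$. So the orders of the reductions of $S$ and $T$ are congruent modulo $2^J$. But their difference lies between $g-r>0$ and $2N<2^J$, a contradiction.
\epf

\noindent{\bf Remark.} The coefficient of $d$ in Theorem \ref{bounded} cannot be lowered by using (\ref{eq:moments}) alone, even for $e=1$. To see this, fix $d$, let $s=1$, and let $\theta_j$ be an integer nearest to $2\sqrt k\cos\frac{(j+1)\pi}{d+2}$ for $0\le j\le d$. For large $k$, equation (\ref{eq:moments}) with $g=d+1$ is a nonsingular linear system for the $w_j$, so it has a rational solution. As $k\to\infty$, this solution tends to the weights of Gauss quadrature for the Chebyshev polynomials of the second kind. So it is positive for large $k$.

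\section{Distance-regular graphs with large diameter}

We now specialize to distance-regular graphs, where $d$ is the diameter.

\begin{theorem}\label{drg}
Let $\Gamma$ be a distance-regular graph with valency $k\ge3$, diameter $D\ge2$, head $h$ and girth $g$. Then:\\
(i) $g\le(2-\frac1{29})D+4$;\\
(ii) $D\le58\,(D-h+1)$;\\
(iii) if every eigenvalue of $\Gamma$ has degree at most $e$ over $\Q$, then
$$2h\le D+2^{4e+2}\,e\,\log_2(4D+8).$$
\end{theorem}
\pf By Lemma \ref{standard}(ii) we have $d=D$, so (i) is part of Theorem \ref{main}. Parts (ii) and (iii) are trivial for $h=1$. If $h\ge2$, then by Lemma \ref{head} the graph has some order $(s,t)$ and geometric girth at least $2h+2$. Here $(s,t)\ne(1,1)$, as $k\ge3$. Now apply Theorems \ref{main} and \ref{bounded}.
\epf

\begin{cor}\label{defect}
Let $c$ be an integer. A distance-regular graph with valency at least three, diameter $D\ge2$ and girth at least $2D-c$ has $D\le29(c+4)$.
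\end{cor}
\pf This is Theorem \ref{drg}(i).
\epf

\noindent{\bf Remark.} In particular, the diameter is bounded for each of the families treated in \cite{FH,BI,Dam,DG,Fug,CKN}, although those papers obtain much better constants in their own cases. The theorem of \cite{BKM} for fixed valency also allows the columns $(c_i,a_i,b_i)=(b_1,a_1,1)$ at the end of the array to be counted together with the head. Theorem \ref{drg} does not cover that extension.
\medskip

Finally we consider the second largest eigenvalue. By \cite[Theorem 3.1]{KPY}, one has $\theta_1\ge\frac12\bigl(a_1+\sqrt{a_1^2+4k}\bigr)$ when $k\ge3$ and $D\ge4$. Interlacing with a long head raises this bound towards $a_1+2\sqrt{b_1}$, which for $a_1=0$ is the Ramanujan bound, but not beyond it. Theorem \ref{drg} lets us go beyond it, with a threshold on the diameter that does not involve $k$.

\begin{theorem}\label{second}
Let $\Gamma$ be a distance-regular graph with diameter $D\ge3016$ and head $h$. If $c_{h+1}\ge2$ and $b_{D-1}\ge2$, then
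$$\theta_1\ \ge\ a_1-1+2\Bigl(1-\frac{116}{D-232}\Bigr)\sqrt{2b_1}\ >\ a_1+2\sqrt{b_1}.$$
\end{theorem}
\pf We have $k>b_1\ge2$. Put $m=\lfloor(D-h-2)/2\rfloor$ and $\gamma=1-1/m$. By Theorem \ref{drg}(ii),
$$m\ge\frac{D-232}{116}\ge24.$$

Let $h<i<D$. By Lemma \ref{standard}(i), both $b_i$ and $c_i$ lie in $[2,b_1]$. The function $\varphi(x,y)=x+y-2\gamma\sqrt{xy}$ is convex, so its maximum on $[2,b_1]^2$ is attained at a corner. We have $\varphi(2,2)\le\varphi(b_1,b_1)$ and
$$\varphi(b_1,2)-\varphi(b_1,b_1)=\bigl(\sqrt{b_1}-\sqrt2\bigr)\bigl((2\gamma-1)\sqrt{b_1}-\sqrt2\bigr),$$
which is zero for $b_1=2$ and positive for $b_1\ge3$. Hence
\begin{equation}\label{eq:column}
a_i+2\gamma\sqrt{b_ic_i}=k-\varphi(b_i,c_i)\ge k-\varphi(b_1,2)=a_1-1+2\gamma\sqrt{2b_1}.
\end{equation}

Let $I$ be a set of $m$ consecutive indices in $\{h+1,\ldots,D-1\}$, and consider the corresponding principal submatrix of the matrix in Lemma \ref{standard}(ii). Each entry $\sqrt{b_ic_{i+1}}$ is at least $\sqrt{b_ic_i}$ and at least $\sqrt{b_{i+1}c_{i+1}}$. So the $m-1$ entries above the diagonal add up to at least the sum of the numbers $\sqrt{b_ic_i}$ $(i\in I)$ with the smallest one omitted. This is at least $\gamma\sum_{i\in I}\sqrt{b_ic_i}$. By (\ref{eq:column}), the average row sum of the submatrix, and hence its largest eigenvalue, is at least $a_1-1+2\gamma\sqrt{2b_1}$.

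As $D-h-1\ge2m+1$, there are two such sets $I$ separated by an index. Interlacing now gives the first inequality. The second holds because $2\sqrt{b_1}\bigl(\frac{23}{24}\sqrt2-1\bigr)>1$ for $b_1\ge2$.
\epf

\noindent{\bf Remark.} Both hypotheses on the intersection numbers hold for every thick regular near polygon, and the first holds for every bipartite graph. So a bipartite distance-regular Ramanujan graph with $b_{D-1}\ge2$ has diameter less than $3016$, whatever its valency.

\end{document}
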